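\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage{float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\BQL}{\mathsf{BQL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\start}{\mathrm{start}}
\newcommand{\Red}{\mathrm{Reduce}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Trap}{\mathrm{Trap}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\eps}{\varepsilon}

\title{Quantum Logspace Computations are Succinctly Verifiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
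\maketitle

\begin{abstract}
Girish, Raz and Zhan showed that a quantum logspace prover can convince a classical logspace verifier of any $\BQL$ statement, with unconditional soundness. Their verifier processes the whole history of the state vector, so it is no faster than a classical simulation. We remove this cost. For every constant $\gamma>0$, every language in $\BQL$ has a public-coin proof with a quantum logspace prover, $O(\log^{3+\gamma}n)$ bits of communication, and a classical logspace verifier that runs in time $n\cdot\polylog(n)$. In the original non-interactive model, with $O(\log n)$ random bits, the verifier needs to inspect only $O(\log^{3+\gamma}n)$ bits of the proof. Finally, a verifier that may reread its random bits needs only one question and a three-bit answer, and the question statistically hides the input. All three results are unconditional.
\end{abstract}

\section{Introduction}

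Can a classical machine check a quantum computation with no help other than the quantum machine itself? For polynomial time, Mahadev~\cite{Mah18} gave a protocol that is sound against efficient provers under a cryptographic assumption. For logarithmic space, Girish, Raz and Zhan~\cite{GRZ24} gave one that is sound against all provers. Their prover streams an approximation of every intermediate state vector, and their verifier checks a sketch of this stream using $O(\log n)$ random bits. For a circuit with $S$ qubits and $T$ gates, the verifier processes about $2^ST$ numbers. This is a polynomial in $n$ whose degree grows with the computation being verified.

Much cheaper verification is possible with a stronger prover. We have $\BQL\subseteq\mathsf{NC}^2$~\cite{Wat03}, so the protocol of Goldwasser, Kalai and Rothblum~\cite{GKR15} applies. Its honest prover, however, must compute iterated matrix products exactly. That task is hard for $\mathsf{NL}$, and quantum logspace is only known to approximate such products. Later work studies logspace verifiers that are themselves quantum~\cite{LLNW25}, and exponentially long locally checkable proofs for $\mathsf{BQP}$ relative to oracles~\cite{ANTV26}. To our knowledge, no earlier protocol has both a quantum logspace prover and a classical verifier that reads only polylogarithmically many bits from it. This paper gives three such protocols.

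\subsection{Logspace Proof Systems}

We use the model of~\cite{GRZ24} and also allow interaction.

\begin{definition}[Logspace Proof Systems]\label{def:proof}
Let $\cF=\{f_n\}$ be a family of possibly partial Boolean functions. A logspace proof system for $\cF$ is a quantum logspace prover and a classical randomized logspace verifier that exchange classical messages. The verifier outputs $0$, $1$ or $\bot$ (it aborts). For every $x$ in the domain of $f_n$:
\begin{enumerate}
\item With the honest prover, the output is $f_n(x)$ with probability at least $3/4$.
\item With any prover, of unlimited power, the output is $f_n(x)$ or $\bot$ with probability at least $3/4$.
\end{enumerate}
\end{definition}

Unless stated otherwise, both parties know $n$ and can read $x$ repeatedly, while messages and random bits are read once. The system is a \emph{streaming proof} if it consists of a single message from the prover. It is \emph{public-coin} if the verifier's messages are its random bits, each sent as soon as it is drawn.

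\subsection{Our Main Results}

Fix any constant $\gamma\in(0,1/2]$. Our first result reduces the communication exponentially, and reduces the verifier's time from an arbitrary polynomial to quasi-linear.

\begin{proposition}\label{prop:ip}
A family is in $\BQL$ if and only if it has a public-coin logspace proof system with $O(\log^{3+\gamma}n)$ bits of total communication, in which the verifier runs in time $n\cdot\polylog(n)$ and makes one pass over $x$.
\end{proposition}

The second result keeps every restriction of~\cite{GRZ24} and strictly strengthens their theorem.

\begin{proposition}\label{prop:stream}
A family is in $\BQL$ if and only if it has a streaming proof in which the verifier uses $O(\log n)$ random bits and inspects only $O(\log^{3+\gamma}n)$ bits of the proof. Apart from skipping over the other bits, the verifier runs in time $n\cdot\polylog(n)$. It makes one pass over $x$.
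\end{proposition}

In both systems, with probability $1-o(1)$ the honest prover's strategy is accepted for all choices of the verifier's coins.

The third result uses a different model. The verifier can reread a private random string of polynomial length. It sends a question of polynomial length, which the prover can reread.

\begin{proposition}\label{prop:blind}
In this model, for every constant $k\ge3$, every family in $\BQL$ has a logspace proof system that consists of one question and a $k$-bit answer. Both errors are at most $2^{-k}+2^{-\Omega(n)}$. The honest prover does not need $x$, and the question is within statistical distance $2^{-\Omega(n)}$ of a distribution that depends only on $n$.
\end{proposition}

Thus a classical client can delegate quantum logspace blindly and verifiably, with no assumptions. For quantum polynomial time there is evidence that this is impossible~\cite{ACGK19}.

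\paragraph*{Room for Improvement:} Two natural improvements would give new simulations of $\BQL$. First, a nondeterministic machine can store a short streaming proof and try all $O(\log n)$-bit random strings. A streaming proof of polylogarithmic length, with $O(\log n)$ random bits, would therefore put $\BQL$ in simultaneous nondeterministic polynomial time and polylogarithmic space, which is not known. Second, the game tree of a public-coin system with $c$ bits of communication can be evaluated in space $O(c\log c+\log n)$, by keeping $O(\log c)$ bits of each node's value. An exponent below $2$ in Proposition~\ref{prop:ip} would therefore improve the $O(\log^2n)$ space bound of~\cite{Wat03}. We leave the gap between the exponents $2$ and $3$ open.

\paragraph*{Techniques:} Sum-check protocols need exact values, and our prover has only estimates. We construct an exact computation, made of $O(\log n)$ deterministic logspace steps, whose intermediate results the prover can recover from estimates alone. Each step doubles the length of the known products of gates, reduces the numerical error quadratically, and rounds. The error is then so small that the result equals the rounding of the true products. So the prover can obtain it without carrying out the earlier steps.

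Rounding after a random shift is due to Saks and Zhou~\cite{SZ99}, and Ta-Shma~\cite{TaS13} used it in quantum logspace. Richardson iteration was used to gain precision in small space in~\cite{AKMPSV20}, and was combined with the Saks--Zhou recursion in~\cite{CDST23,PP23}. We check each step by the repeated-squaring method of~\cite{GKR15}. The passage to Proposition~\ref{prop:stream} follows the layer-by-layer checking of~\cite{BFL91,TV07}.

Proposition~\ref{prop:blind} adapts Kilian's randomization of products~\cite{Kil88}. Such randomized encodings~\cite{IK00} are known to yield verification~\cite{GGHKR07,AIK10}, but for matrix products their decoders again need exact linear algebra. We randomize with tall Gaussian matrices, which keeps the decoding problem in $\BQL$.

\section{Preliminaries}

We write $\|\cdot\|_2$ for the Euclidean and spectral norms, and $\|M\|_{\max}$ for the largest absolute value of an entry of $M$. A \emph{contraction} is a matrix with $\|M\|_2\le1$. Logarithms are to base $2$. We assume that $n$ is large, since finitely many inputs can be handled by a table.

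\subsection{Our Model of Computation}

Logspace machines use $O(\log n)$ bits or qubits and polynomial time. As in~\cite{GRZ24}, $\BQL$ is a promise class and intermediate measurements are allowed; see~\cite{FR21} for a formal definition. We use the fact that iterated addition, iterated multiplication and division of integers are computable in logspace~\cite{HAB02}.

\subsection{Products of Contractions}

\begin{lemma}\label{lem:normal}
Let $\cF\in\BQL$. For some constant $c$ and $N=T=n^c$, there are real orthogonal $N\times N$ matrices $U_1,\dots,U_T$ with entries in $\{0,\pm1,\pm1/\sqrt2\}$, computable from $x$ in logspace, such that
\[ \|U_T\cdots U_1e_1-(-1)^{f_n(x)}e_1\|_2\le2^{-n}. \]
\end{lemma}

This follows from known results, as explained in the appendix. The next lemma is the only quantum algorithm that our provers use.

\begin{lemma}[\cite{GRZ21}]\label{lem:estimate}
Given $\poly(n)$ rational contractions of dimension $\poly(n)$ and $\delta\ge1/\poly(n)$, a quantum logspace algorithm estimates any entry of their product to within $\delta$, with failure probability at most $2^{-n}$.
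\end{lemma}

The result is usually stated for powers of one contraction. A product $A_t\cdots A_1$ is a block of the $t$-th power of the contraction that has $A_1,\dots,A_t$ on its block subdiagonal.

\subsection{Low-Degree Extensions and Sum-Check}

Let $H$ be a subset of size $h$ of a finite field $\F$. For $\alpha\in H$, let $\chi_\alpha$ be the polynomial of degree less than $h$ that is $1$ at $\alpha$ and $0$ on the rest of $H$. For $z,c\in\F^r$, put $\eq(z,c)=\prod_{j=1}^r\sum_{\alpha\in H}\chi_\alpha(z_j)\chi_\alpha(c_j)$. Every function $Z:H^r\to\F$ has a unique extension of degree less than $h$ in each variable, namely
\begin{equation}\label{eq:lde}
\widehat Z(z)=\sum_{c\in H^r}\eq(z,c)Z(c).
\end{equation}

\begin{lemma}[Sum-check~\cite{LFKN92}]\label{lem:sumcheck}
Let $\phi$ be an $r$-variate polynomial of degree at most $2h$ in each variable. There is a public-coin protocol that starts from a claimed value of $\sum_{c\in H^r}\phi(c)$, and either aborts or ends with a claimed value of $\phi(\rho)$. With the honest prover, a true claim leads to a true claim. With any prover, a false claim leads to a true claim with probability at most $2hr/|\F|$.
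\end{lemma}

In round $j$ the honest prover sends the polynomial $\sum_{c\in H^{r-j}}\phi(\rho_1,\dots,\rho_{j-1},\,\cdot\,,c)$, as its values at $2h+1$ fixed points. The verifier checks that its sum over $H$ is the current claimed value, draws $\rho_j\in\F$ uniformly, and takes the value at $\rho_j$ as the new claimed value. The verifier never evaluates $\phi$.

\section{Succinct Verifiers for Quantum Logspace Computations}

This section proves Propositions~\ref{prop:ip} and~\ref{prop:stream}. In both, one direction holds because a quantum logspace machine can run the honest prover and the verifier together. For the other direction, fix $\cF\in\BQL$ and an input $x$ in the domain of $f_n$. We rely on two claims.

\begin{claim}\label{claim:path}
There are $K,q=O(\log n)$ and a deterministic logspace map $g$ with the following properties. For $s\in\{0,1\}^q$, let $y_0=(x,s)$ and $y_{k+1}=g(y_k)$.
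\begin{itemize}
\item For every $s$, the strings $y_0,\dots,y_K$ have polynomial lengths that depend only on $n$, and $y_K$ is the single bit $f_n(x)$.
\item All but a $1/n$ fraction of the strings $s$ are \emph{good}. Given $x$ and a good $s$, a quantum logspace algorithm computes any bit of any of $y_0,\dots,y_K$ with failure probability at most $2^{-n}$.
\end{itemize}
\end{claim}

\begin{claim}\label{claim:layers}
There are a field $\F$, integers $m$ and $D=O(\log^2n)$ with $|\F|^m=\poly(n)$, and a point $z^*\in\F^{2m}$, all depending only on $n$, such that the following holds. Every $s$ determines, together with $x$, polynomials $P_0,\dots,P_D:\F^{2m}\to\F$ with $P_D(z^*)=f_n(x)$. The polynomial $P_0$ can be evaluated in logspace and time $n\cdot\polylog(n)$, with one pass over $x$. For $1\le i\le D$ there is a public-coin protocol $\Red_i$ that takes $(z,v)\in\F^{2m}\times\F$, and either aborts or outputs a pair $(z',v')$, such that:
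\begin{itemize}
\item The verifier draws $3m+1$ uniform field elements, and $z'$ consists of the last $2m$. It uses logspace and $\polylog(n)$ time, and does not read $x$. The communication is $O(\log^{1+\gamma}n)$.
\item If $v=P_i(z)$ and the prover is honest, the protocol always outputs a pair with $v'=P_{i-1}(z')$. The honest messages are computable from $i$, $z$ and the earlier coins in deterministic logspace, with oracle access to $y_0,\dots,y_K$.
\item If $v\ne P_i(z)$, then with any prover the protocol outputs a pair with $v'=P_{i-1}(z')$ with probability at most $\eta=O(1/\log^3n)$.
\end{itemize}
\end{claim}

We first derive the two propositions. In both, the prover begins by sending a uniformly random $s$ and the bit $b=f_n(x)$. The verifier outputs $b$ unless one of its checks fails. The prover answers its own oracle queries by Claim~\ref{claim:path}. It makes polynomially many queries, so with probability $1-1/n-2^{-\Omega(n)}$ the string $s$ is good and all the answers are correct. We call this event \emph{success}.

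\begin{proof}[Proof of Proposition~\ref{prop:ip}]
Starting from $(z^*,b)$, the parties run $\Red_D,\dots,\Red_1$, each on the output of the previous one. The verifier then checks that the last pair $(z',v')$ satisfies $v'=P_0(z')$. The communication is $O(D\log^{1+\gamma}n)=O(\log^{3+\gamma}n)$. Only the last check reads $x$, and it dominates the running time.

\paragraph*{Completeness:} On success, every pair is correct and all checks pass.

\paragraph*{Soundness:} Suppose that $b\ne f_n(x)$. Whichever $s$ was sent, the first pair is incorrect. For the last check to pass, some $\Red_i$ must turn an incorrect pair into a correct one. This has probability at most $D\eta=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stream}]
After $s$ and $b$, the proof has a section for each $i=D,\dots,1$, in this order. If $i<D$, the section begins with a table $\pi_i$ that lists $P_i(z)$ for all $z$. Then, for each of the prover's turns in $\Red_i$ in order, it lists the honest message for every $z$ and every sequence of earlier coins. All entries have fixed widths. The length is polynomial, since $|\F|^m=\poly(n)$. We write $\pi_0$ for $P_0$, which the verifier computes itself.

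The basic test draws a uniform $z\in\F^{2m}$ and one sequence $\omega$ of $3m+1$ field elements. This takes $O(\log n)$ random bits, and $\omega$ determines $z'$. For each $i$, the test runs $\Red_i$ with coins $\omega$, reading the messages from the proof. It starts from $(z,\pi_i(z))$, or from $(z^*,b)$ when $i=D$. It aborts if $\Red_i$ aborts or if the output has $v'\ne\pi_{i-1}(z')$. The verifier performs $11$ independent tests side by side.

\paragraph*{Time \& Space Complexity:} The messages needed by a test appear in the order in which it uses them. It picks up both $\pi_i(z)$ and $\pi_i(z')$ when the table $\pi_i$ goes by. Hence one-way access and logarithmic space suffice. The number of inspected bits is $O(D\log^{1+\gamma}n)$. The $11$ values of $P_0$ are computed in a single pass over $x$.

\paragraph*{Completeness:} On success, all the tables are correct and no test aborts.

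\paragraph*{Soundness:} Fix any proof with $b\ne f_n(x)$. For $i<D$, let $\eps_i$ be the fraction of points at which $\pi_i\ne P_i$, and put $\eps_D=1$. Since $\eps_0=0$, the least $i$ with $\eps_i>1/4$ satisfies $i\ge1$ and $\eps_{i-1}\le1/4$. With probability more than $1/4$ over $z$, the run of $\Red_i$ starts from an incorrect pair. Fix such a $z$. The proof then defines a prover for $\Red_i$, and $\omega$ is still uniform. The test passes level $i$ only if the run outputs $v'=P_{i-1}(z')$, or if $\pi_{i-1}(z')\ne P_{i-1}(z')$. As $z'$ is uniform, this has probability at most $\eta+1/4\le1/2$. So each test aborts with probability at least $1/8$, and all $11$ pass with probability at most $(7/8)^{11}<1/4$.
\end{proof}

It remains to prove the two claims.

\begin{proof}[Proof of Claim~\ref{claim:path}]
Take $U_1,\dots,U_T$ from Lemma~\ref{lem:normal}. Let $c_0$ be $1/\sqrt2$ rounded down to $\lceil\log(20T)\rceil$ binary digits, and obtain $A_t$ from $U_t$ by replacing $\pm1/\sqrt2$ with $\pm c_0$. A row of $U_t$ has either one entry $\pm1$ or two entries $\pm1/\sqrt2$. So $A_t$ is $U_t$ with some rows scaled by $c_0\sqrt2\in[1-\frac1{10T},1]$. Thus $A_t$ is a contraction and $\|A_t-U_t\|_2\le\frac1{10T}$. The $(1,1)$ entry $a$ of $A_T\cdots A_1$ therefore satisfies
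\begin{equation}\label{eq:amp}
|a-(-1)^{f_n(x)}|\le\tfrac1{10}+2^{-n}.
\end{equation}

We work with block lower triangular matrices of dimension $d=(T+1)N$, with $N\times N$ blocks indexed by $0,\dots,T$. The \emph{lag} of block $(t,t')$ is $t-t'$. Lags add under multiplication. Let $[X]_j$ be $X$ with all blocks of lag at least $j$ set to zero.

Let $L$ have identity blocks on the diagonal, $-A_t$ in block $(t,t-1)$, and zeros elsewhere. For $t\ge t'$, block $(t,t')$ of $W=L^{-1}$ is $A_t\cdots A_{t'+1}$. In particular, $\|L\|_{\max},\|W\|_{\max}\le1$.

Let $Q=2^q$ be the least power of two with $Q\ge3nd^2$. Let $\delta$ be the largest power of $1/2$ with $16d^4\delta\le1/Q$. View $s$ as an integer in $\{0,\dots,Q-1\}$, and define
\[ R_s(u)=\delta\lfloor u/\delta+s/Q\rfloor. \]
Then $|R_s(u)-u|\le\delta$ and $R_s(0)=0$. We apply $R_s$ to matrices entrywise. Put $X_0=I$ and
\[ Y_k=3X_k-3X_kLX_k+X_kLX_kLX_k,\qquad X_{k+1}=R_s\big([Y_k]_{2^{k+1}}\big). \]

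\paragraph*{Accuracy for Every Shift:} We show by induction on $k$ that
\begin{equation}\label{eq:inv}
\big\|X_k-[W]_{2^k}\big\|_{\max}\le2\delta .
\end{equation}
This holds for $k=0$, since $[W]_1=I$. Assume it for $k$. Write $W-X_k=B+\Delta$, where $B=W-[W]_{2^k}$ and $\Delta=[W]_{2^k}-X_k$. Using $WL=I$ and $I-LX_k=L(B+\Delta)$, we get
\[ W-Y_k=W(I-LX_k)^3=(B+\Delta)L(B+\Delta)L(B+\Delta). \]
Expand the right side into eight terms. The matrix $B$ is supported on lags at least $2^k$. So the four terms with two or more factors $B$ are supported on lags at least $2^{k+1}$. Each of the other four terms is a product of five matrices with entries bounded by $1$, at least two of which are $\Delta$. Its entries are thus at most $d^4(2\delta)^2$ in absolute value. Hence
\begin{equation}\label{eq:fine}
\big\|[Y_k]_{2^{k+1}}-[W]_{2^{k+1}}\big\|_{\max}\le16d^4\delta^2\le\delta/Q.
\end{equation}
Rounding adds at most $\delta$, which gives~\eqref{eq:inv} for $k+1$.

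Set $K=\lceil\log(T+1)\rceil+1$. For $1\le k<K$, let $y_k=(x,s,k,X_k)$, with the entries of $X_k$ written as fixed-width integer multiples of $\delta$. Since $2^{K-1}>T$, the first entry of block $(T,0)$ of $X_{K-1}$ is within $2\delta$ of $a$. Let $y_K$ be $0$ if this entry is positive and $1$ otherwise. By~\eqref{eq:amp}, $y_K=f_n(x)$. Each entry of $Y_k$ is a sum of polynomially many products of a constant number of $O(\log n)$-bit numbers. So a single logspace map $g$ takes each $y_k$ to $y_{k+1}$.

\paragraph*{Exactness for Good Shifts:} Call $s$ good if, for every entry $w$ of $W$, the number $w/\delta+s/Q$ is at distance more than $1/Q$ from every integer. Each entry excludes at most three values of $s$. So at most a fraction $3d^2/Q\le1/n$ of the shifts are not good. If $s$ is good and $w$ is an entry of $W$, then
\begin{equation}\label{eq:stable}
|u-w|\le\delta/Q\quad\Longrightarrow\quad R_s(u)=R_s(w).
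\end{equation}
By~\eqref{eq:fine} and~\eqref{eq:stable}, we have exactly $X_k=[R_s(W)]_{2^k}$ for all $k\ge1$. To compute an entry of $X_k$ of lag between $0$ and $2^k-1$, the quantum algorithm estimates the corresponding entry of $W$ to within $\delta/Q$ by Lemma~\ref{lem:estimate}, and applies $R_s$. By~\eqref{eq:stable} the result is correct. All other entries are zero. Every bit of $y_k$ is determined by $x$, $s$, $k$ and at most one such entry.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:layers}]
We express each application of $g$ as $O(\log n)$ matrix operations, and then take low-degree extensions.

\paragraph*{The Machine:} For a string $y$, let $\bar y$ be the sequence obtained by writing a $1$ after each bit of $y$ and then appending infinitely many zeros. Its positions are numbered from $0$. Since $g$ is a logspace map, there is a deterministic one-tape machine $\mathcal M$ of the following form.
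\begin{itemize}
\item Its tape has $\ell=O(\log n)$ cells with marked ends. One track of the tape holds an $\ell$-bit address $j$. In every step, $\mathcal M$ is given the bit $\bar y(j)$.
\item Let $\start(j)$ be the initial configuration with address $j$ and the other tracks blank. When $y=y_k$ and $k<K$, the machine accepts from $\start(j)$ if and only if $\bar y_{k+1}(j)=1$. It does this by saving $j$ and simulating $g$ while counting output bits.
\item On accepting, it enters a fixed configuration $\acc$ and stays there.
\end{itemize}
We record the state in the scanned cell. Configurations are then strings in $\Gamma^\ell$, for a fixed alphabet $\Gamma$ whose size is a power of two.

For $\sigma\in\{0,1\}$ and $u,u',w\in\Gamma^\ell$, let $E_\sigma(u,u',w)=1$ if $u$ is a configuration, $u'$ is its successor when the given bit is $\sigma$, and $w=\start(j)$ for the address $j$ in $u$. Otherwise let $E_\sigma(u,u',w)=0$. A fixed finite automaton that reads $u,u',w$ in parallel can check these conditions.

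\paragraph*{The Matrices:} Say that a matrix $Z$ indexed by $\Gamma^\ell$ \emph{represents} $y$ if $Z(\start(j),\acc)=\bar y(j)$ for all $j<2^\ell$. Let $Z_0$ represent $y_0$ and be zero in all other entries. If $Z$ represents $y_k$, then
\[ Z'(u,u')=\sum_{w\in\Gamma^\ell}\Big(E_0(u,u',w)\big(1-Z(w,\acc)\big)+E_1(u,u',w)Z(w,\acc)\Big) \]
is the transition matrix of $\mathcal M$ on $y_k$. We call the passage from $Z$ to $Z'$ a \emph{load}. An accepting run reaches $\acc$ within $|\Gamma|^\ell=2^J$ steps, where $J=\ell\log|\Gamma|$. So squaring $Z'$ a total of $J$ times gives a matrix that represents $y_{k+1}$. These are $0/1$ matrices with at most one $1$ in each row, so the identities hold over every field.

Performing one load and $J$ squarings, $K$ times over, gives matrices $Z_0,\dots,Z_D$ with $D=K(J+1)=O(\log^2n)$. The last one represents $y_K$.

\paragraph*{The Polynomials:} Let $\kappa=\lceil\gamma\log\log n/\log|\Gamma|\rceil$ and $h=|\Gamma|^\kappa=\Theta(\log^\gamma n)$. We may assume that $\ell=m\kappa$ for an integer $m$, so $m=O(\log n/\log\log n)$. Let $\F$ be the smallest field of characteristic two with at least $\log^5n$ elements. Then $|\F|^m=\poly(n)$. Identify $\Gamma^\kappa$ with a subset $H\subseteq\F$ through binary representations, so that $\Gamma^\ell=H^m$.

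Put $P_i=\widehat Z_i$ and $z^*=(\start(0),\acc)$. Then $P_D(z^*)=\bar y_K(0)=f_n(x)$. By~\eqref{eq:lde}, $P_0(z)$ is the sum of $\eq(z,(\start(j),\acc))$ over the $O(n)$ positions $j$ with $\bar y_0(j)=1$. This can be accumulated in one pass over $x$, in $\polylog(n)$ time per term.

For $z=(z_1,z_2)\in\F^m\times\F^m$, define the polynomial $\phi_z$ in $w\in\F^m$ by
\[ \phi_z(w)=\begin{cases}
P_{i-1}(z_1,w)\,P_{i-1}(w,z_2)&\text{for a squaring,}\\
\widehat E_0(z,w)\big(1-P_{i-1}(w,\acc)\big)+\widehat E_1(z,w)P_{i-1}(w,\acc)&\text{for a load,}
\end{cases} \]
according to how $Z_i$ was obtained from $Z_{i-1}$. Then
\begin{equation}\label{eq:layer}
P_i(z)=\sum_{w\in H^m}\phi_z(w)\qquad\text{for all }z\in\F^{2m}.
\end{equation}
Indeed, the two sides agree on $H^{2m}$, and both have degree less than $h$ in each variable of $z$. The protocol is given in Algorithm~\ref{alg}.

\begin{algorithm}
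\caption{The protocol $\Red_i(z,v)$}\label{alg}
\begin{enumerate}
\item Run sum-check on the claim $\sum_{w\in H^m}\phi_z(w)=v$. It ends with a claim $\phi_z(\rho)=\nu$.
\item For a squaring, let $p_1=(z_1,\rho)$ and $p_2=(\rho,z_2)$. For a load, let $p_1=p_2=(\rho,\acc)$. The prover sends $v_1,v_2$, claimed to be $P_{i-1}(p_1),P_{i-1}(p_2)$. Abort unless $\nu=v_1v_2$ for a squaring, or $\nu=\widehat E_0(z,\rho)(1-v_1)+\widehat E_1(z,\rho)v_1$ for a load.
\item Draw $\lambda\in\F$ and let $\psi(c)=\eq(p_1,c)+\lambda\,\eq(p_2,c)$. Run sum-check on the claim $\sum_{c\in H^{2m}}\psi(c)P_{i-1}(c)=v_1+\lambda v_2$. It ends with a claim $\psi(z')P_{i-1}(z')=\nu'$.
\item The prover sends $v'$, claimed to be $P_{i-1}(z')$. Abort unless $\psi(z')v'=\nu'$. Output $(z',v')$.
\end{enumerate}
\end{algorithm}

\paragraph*{Time \& Space Complexity of the Protocol:} The prover sends $O(m)$ messages, each of $O(h\log|\F|)=O(\log n)$ bits. The total is $O(hm\log|\F|)=O(\log^{1+\gamma}n)$ bits. The verifier stores one message and a constant number of points at a time.

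To evaluate $\widehat E_\sigma$ we use a standard method (see, for example,~\cite{HR18}). For $\alpha\in H^3$, let $M_\alpha$ be the transition matrix of the automaton for $E_\sigma$ on the corresponding $\kappa$ triples of letters. Its dimension is constant. Let $\iota$ and $\zeta$ be the indicator vectors of the initial state and of the accepting states. Then
\[ \widehat E_\sigma(u,u',w)=\iota^{\top}\prod_{j=1}^m\Big(\sum_{\alpha\in H^3}\chi_{\alpha_1}(u_j)\chi_{\alpha_2}(u'_j)\chi_{\alpha_3}(w_j)M_\alpha\Big)\zeta , \]
since the right side has degree less than $h$ in each variable and is correct on $H^{3m}$. It can be evaluated in logspace and $\polylog(n)$ time.

For $i\ge1$, the prover finds an entry of $Z_i$ by running $\mathcal M$ on the appropriate $y_k$ for at most $2^J=\poly(n)$ steps. It evaluates $P_i$ by~\eqref{eq:lde}. Each of its messages consists of sums of polynomially many products of such values and of values of $\widehat E_\sigma$ and $\psi$. All of this takes logspace, given the oracle.

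\paragraph*{Completeness of the Protocol:} The first sum equals $P_i(z)$ by~\eqref{eq:layer}. The second equals $P_{i-1}(p_1)+\lambda P_{i-1}(p_2)$ by~\eqref{eq:lde}. So if $v=P_i(z)$ and the prover is honest, every claim is true and every check passes.

\paragraph*{Soundness of the Protocol:} Suppose that $v\ne P_i(z)$. Both sum-checks concern polynomials of degree at most $2h$ in each variable. Except with probability $2hm/|\F|$, Step 1 aborts or ends with a false claim. In the latter case, passing Step 2 requires one of $v_1,v_2$ to be wrong. Then $v_1+\lambda v_2$ is correct for at most one $\lambda$. For any other $\lambda$, Step 3 aborts or ends with a false claim, except with probability $4hm/|\F|$. Passing Step 4 then requires $v'\ne P_{i-1}(z')$. Hence we may take $\eta=7hm/|\F|=O(1/\log^3n)$.
\end{proof}

\section{Blind Verification with a Constant-Length Answer}

This section proves Proposition~\ref{prop:blind}. Here, logspace algorithms may reread their random bits. Two distributions are \emph{close} if their statistical distance is $2^{-\Omega(n)}$.

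\begin{claim}\label{claim:encode}
Let $\cF\in\BQL$. There are distributions $S_0,S_1$ that depend only on $n$, randomized logspace algorithms $\Enc$ and $\Trap$, and a quantum logspace algorithm $\Dec$ such that, for $b\in\{0,1\}$ and $x$ in the domain of $f_n$:
\begin{itemize}
\item $\Enc(x,b)$ is close to $S_{f_n(x)\oplus b}$, and $\Trap(1^n,b)$ is close to $S_b$.
\item Given a sample of $S_b$, the algorithm $\Dec$ outputs $b$ with probability $1-2^{-\Omega(n)}$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Proposition~\ref{prop:blind}]
The verifier draws uniform $\tau,b\in\{0,1\}^k$. For each $i$, with independent randomness, it sends $\Enc(x,b_i)$ if $\tau_i=1$ and $\Trap(1^n,b_i)$ if $\tau_i=0$. The prover applies $\Dec$ to each part and returns $c'\in\{0,1\}^k$. If $\tau\ne0$ and $c'\oplus b=a\tau$ for some bit $a$, the verifier outputs $a$. Otherwise it aborts.

Let $c=b\oplus f_n(x)\tau$. At a cost of $2^{-\Omega(n)}$ in statistical distance, we may replace the $i$-th part by a sample of $S_{c_i}$. The string $c$ is uniform and independent of $\tau$. So the question now has a distribution that depends only on $n$, which proves that the input is hidden. Moreover, $c$ and the question are jointly independent of $\tau$.

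\paragraph*{Completeness:} The honest prover returns $c'=c$ with probability $1-2^{-\Omega(n)}$. The verifier then outputs $f_n(x)$ unless $\tau=0$, which has probability $2^{-k}$.

\paragraph*{Soundness:} The wrong bit is output only if $c'\oplus c=\tau$. For any prover, $c'\oplus c$ is independent of $\tau$. So this has probability $2^{-k}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:encode}]
Take $U_1,\dots,U_T$ from Lemma~\ref{lem:normal} and put $\eps=\frac1{100(T+2)}$. Let $r$ be the least power of four with $r\ge18(N+2n)/\eps^2$. Let $G_0,\dots,G_T$ be independent $r\times N$ matrices whose entries are independent Gaussians of mean $0$ and variance $1/r$. Except with probability $2e^{-u^2/2}$, all singular values of such a matrix lie within $(\sqrt N+u)/\sqrt r$ of $1$~\cite[Theorem II.13]{DS01}. For $u=\sqrt{2n}$ this deviation is at most $\eps/3$. So, except with probability $2^{-\Omega(n)}$,
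\begin{equation}\label{eq:iso}
\|G_t^\top G_t-I\|_2\le\eps\qquad\text{for all }t.
\end{equation}

Let $\delta$ be the largest power of $1/2$ with $\delta\le\eps/r$. To \emph{round} a number $u$ is to replace it by $\delta\lfloor u/\delta+\theta\rfloor$, for a fresh uniform $\theta\in[0,1)$, and to clip the result to $[-2,2]$. Let $S_b$ be the distribution of the following list, with every entry rounded:
\begin{equation}\label{eq:ideal}
G_0e_1,\qquad G_tG_{t-1}^\top\quad(1\le t\le T),\qquad(-1)^b(G_Te_1)^\top.
\end{equation}
The algorithm $\Enc(x,b)$ outputs the following list, with every entry rounded:
\begin{equation}\label{eq:real}
G_0e_1,\qquad G_tU_tG_{t-1}^\top\quad(1\le t\le T),\qquad(-1)^b(G_Te_1)^\top.
\end{equation}
The algorithm $\Trap$ does the same with every $U_t$ replaced by $I$. We first analyze these algorithms in exact arithmetic, where $\Trap$ samples $S_b$ exactly.

\paragraph*{Privacy:} Let $V_t=U_t\cdots U_1$, with $V_0=I$, and let $G'_t=G_tV_t$. Each $V_t$ is orthogonal, so $(G'_0,\dots,G'_T)$ has the same distribution as $(G_0,\dots,G_T)$. The list~\eqref{eq:real} equals
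\[ G'_0e_1,\qquad G'_t(G'_{t-1})^\top\quad(1\le t\le T),\qquad(-1)^b(G'_TV_T^\top e_1)^\top. \]
Lemma~\ref{lem:normal} and orthogonality give $\|V_T^\top e_1-(-1)^{f_n(x)}e_1\|_2\le2^{-n}$. Under~\eqref{eq:iso}, this list therefore differs by at most $2\cdot2^{-n}$ in each entry from the list~\eqref{eq:ideal} formed from the $G'_t$ and the bit $f_n(x)\oplus b$. Two numbers at distance $\beta$, rounded with the same $\theta$, give different results with probability at most $\beta/\delta$. A union bound over the entries shows that $\Enc(x,b)$ is close to $S_{f_n(x)\oplus b}$.

\paragraph*{Decoding:} Assume~\eqref{eq:iso}. The product of the list~\eqref{eq:ideal}, taken from last to first, is
\[ (-1)^be_1^\top(G_T^\top G_T)\cdots(G_0^\top G_0)e_1. \]
This is within $(1+\eps)^{T+1}-1\le0.02$ of $(-1)^b$. Each of the $T+2$ members of the list has norm at most $1+\eps$. So no entry is clipped, and rounding changes each member by at most $r\delta\le\eps$ in norm. It therefore changes the product by at most $(T+2)\eps(1+2\eps)^{T+1}\le0.02$.

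The algorithm $\Dec$ divides each rounded member by $1+2\eps$ and pads the two vectors with zeros to make them square. The results are contractions. Since $(1+2\eps)^{T+2}\le e^{0.02}$, the first entry of their product has sign $(-1)^b$ and absolute value at least $0.9$. Estimating it to within $1/2$ by Lemma~\ref{lem:estimate} reveals $b$.

\paragraph*{Time \& Space Complexity of the Encoder:} It remains to implement $\Enc$ and $\Trap$ with finitely many random bits. To sample a standard Gaussian, draw $n^3$ uniform pairs $(\xi,\theta)\in[-n,n]\times[0,1]$, and return the first $\xi$ with $\theta\le e^{-\xi^2/2}$, or $0$ if there is none. Each trial succeeds with probability at least $1/(2n)$. A successful trial gives a Gaussian conditioned on $[-n,n]$. So the result is close to a Gaussian.

The encoder uses $3n$ random bits for each of $\xi$ and $\theta$. It computes $e^{-\xi^2/2}$ to within $2^{-2n}$ from polynomially many terms of the Taylor series, which takes logspace by~\cite{HAB02}. The function $e^{-\xi^2/2}$ is $1$-Lipschitz, so each comparison differs from the exact one with probability $O(2^{-2n})$. Thus, except with probability $2^{-\Omega(n)}$, the encoder's value is within $2^{-n}$ of a coupled standard Gaussian. Dividing by the power of two $\sqrt r$ gives an entry of some $G_t$. The encoder can recompute this entry whenever it is needed, by rereading the same random bits.

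It also computes $1/\sqrt2$ to $n$ bits from a binomial series. Each entry of~\eqref{eq:real} is a sum of polynomially many products of at most three such numbers. It is therefore computed in logspace to within $\poly(n)2^{-n}$, except with probability $2^{-\Omega(n)}$. Finally, the encoder truncates each rounding variable $\theta$ to $n$ bits. These errors affect a rounded entry only if $u/\delta+\theta$ lies within $\poly(n)2^{-n}$ of an integer, which has probability $\poly(n)2^{-n}$. By a union bound, the output is close to that of the exact algorithm.
\end{proof}

\section{Appendix}
\subsection{A Normal Form for $\BQL$}

We prove Lemma~\ref{lem:normal} from three published results.
\begin{itemize}
\item Every family in $\BQL$ is computed with bounded error by a unitary circuit on $O(\log n)$ qubits that can be generated from $x$ in logspace~\cite{FR21}.
\item By the space-efficient Solovay--Kitaev theorem~\cite{MW12}, the gates may be taken to be Hadamard, CNOT, $\mathrm{diag}(1,e^{i\pi/4})$ and their inverses.
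\item The error of such a circuit can be reduced to $2^{-p(n)}$ for any polynomial $p$, keeping it unitary and logspace~\cite[Corollary 2]{FKLMN16}. The third construction in that paper adds only Hadamard gates and classical reversible operations, which our gates implement exactly.
\end{itemize}
We thus obtain a circuit $C$ such that measuring the first qubit of $C|0\rangle$ gives $f_n(x)$, except with probability $2^{-2n-2}$. Let $Z$ be the Pauli $Z$ gate on that qubit. Then
\[ \big\|C^\dagger ZC|0\rangle-(-1)^{f_n(x)}|0\rangle\big\|_2=\big\|(Z-(-1)^{f_n(x)}I)\,C|0\rangle\big\|_2\le2\sqrt{2^{-2n-2}}=2^{-n}. \]
Write each gate of $C^\dagger ZC$, acting on all the qubits, as $A+iB$ with $A$ and $B$ real. Replace it by the orthogonal matrix $\left(\begin{smallmatrix}A&-B\\B&A\end{smallmatrix}\right)$. This preserves products and norms, and $|0\rangle$ corresponds to $e_1$. All entries lie in $\{0,\pm1,\pm1/\sqrt2\}$ and can be computed in logspace. Padding with identity blocks and identity gates gives $N=T=n^c$. \qed

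\end{document}
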